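# ISOSPECTRAL DEFORMATIONS AS CLASSICAL MANIFOLDS WITH COEFFICIENTS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Connes and Landi that the isospectral deformations $M_\theta$ of a compact spin manifold satisfy all the axioms of noncommutative geometry, and that the instanton idempotent of $S^4_\theta$ solves their quartic equation. We view $M_\theta$ as the invariant part of $M$ with coefficients in a noncommutative torus. Poincaré duality for $M_\theta$ is then the equivariant duality of $M$, cycle for cycle, and no comparison of the $K$-theories of $M_\theta$ and $M$ is needed. The instanton idempotent is the classical one conjugated by a constant diagonal matrix. One lemma on Hochschild chains gives the orientation of $M_\theta$, the vanishing of the lower Chern characters and the quartic equation.

## I Introduction

The deformations of Connes and Landi [1] are among the basic examples of curved noncommutative manifolds. They take one line to define, and our aim is a comparably direct proof that they are manifolds.

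Let $M$ be a compact Riemannian spin manifold of dimension $n$, with $\mathbb T^2\subset{\rm Isom}(M)$. Let $D$ be the Dirac operator in $H=L^2(M,S)$, $J$ the charge conjugation and $\gamma$ the grading, with $\gamma=1$ for $n$ odd. Write $p_1,p_2$ for the generators of the torus action in $H$, $f=\sum f_m$ for the Fourier series of $f\in C^\infty(M)$, and $\lambda^x=e^{2\pi i\theta x}$. The deformation $M_\theta$ keeps $H$ and $D$, and replaces $f$ and $J$ by

$$l(f)=\sum_m f_m\,\lambda^{m_2p_1},\qquad \tilde J=J\,\lambda^{-p_1p_2}.\tag{I.1}$$

The axioms for a triple $(\mathcal A,\mathcal H,D)$ with real structure $J$ are those of [2]. We put $b^0=Jb^*J^{-1}$.

1. *Dimension.* $|D|^{-1}$ is an infinitesimal of order $1/n$.
2. *Order one.* $[[D,a],b^0]=0$ for $a,b\in\mathcal A$.
3. *Smoothness.* $a$ and $[D,a]$ lie in the domain of every power of $\delta=[|D|,\cdot\,]$.
4. *Orientability.* $\gamma=\pi(c)$ for a Hochschild $n$-cycle $c$, where $\pi(a_0\otimes\dots\otimes a_n)=a_0[D,a_1]\cdots[D,a_n]$.
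5. *Finiteness and absolute continuity.* $\mathcal H_\infty=\bigcap_j{\rm Dom}\,D^j$ is a finite projective $\mathcal A$-module, with a Hermitian structure such that $\langle a\xi,\eta\rangle={\rm Tr}_\omega\big(a(\xi,\eta)|D|^{-n}\big)$.
6. *Poincaré duality.* The product with the class $\mu$ of $(\mathcal H,D)$ over $\mathcal A\otimes\mathcal A^0$ is an isomorphism from $K$-theory to $K$-homology.
7. *Reality.* $[a,b^0]=0$, and $J,D,\gamma$ commute up to the usual signs, determined by $n$ modulo 8.

The main results of [1], Theorems 3 and 6 there, say that $M_\theta$ satisfies these axioms and that on $S^4_\theta$ the instanton idempotent satisfies

$$\Big\langle\big(e-\tfrac12\big)[D,e]^4\Big\rangle=\gamma .\tag{I.2}$$

We prove both, as Theorems 5 and 6 below.

In [1], equation (I.2) comes from a long calculation, and duality is referred to Rieffel's theorem on the $K$-theory of deformed algebras [3]. Connes and Dubois-Violette [4] realized $M_\theta$ as the invariant part of the product of $M$ with a noncommutative torus. They treated the spheres with twisted Clifford algebras, and referred to [1] for duality. Várilly [5] simplified the order conditions. Yamashita [6] and Sangha [7] proved the invariance of the index pairing, using crossed products and continuous fields. Ćaćić [8] gave a detailed treatment of the first five axioms, with explicit deformations of projections and orientation cycles.

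Section II uses the model of [4], and its arguments are close to known ones. The simplification lies in the remaining sections. In Section III, Hochschild chains are transported without computing any phase. In Section IV, duality is read off from the undeformed manifold, with no use of Rieffel's theorem, crossed products or continuous fields. In Section V, a conjugation replaces the calculations on $S^4_\theta$.

Besides general facts on $K$-theory, we quote only results about the commutative manifold $M$: the standard properties of $D$, Connes' trace theorem [9] and Kasparov's duality theorem [10]. No result on deformations is assumed.

## II Functions with values in the noncommutative torus

The action of $\mathbb R^2$ on $M$ lifts to the spin structure, on which $2\pi\mathbb Z^2$ acts by signs. So $G=\mathbb R^2/4\pi\mathbb Z^2$ acts on $S$, commuting with $D$, $J$ and $\gamma$. (This covering is needed already for $S^4$; cf. [4].) An element of a $G$-module is *homogeneous of weight* $m\in\frac12\mathbb Z^2$ if $s\in G$ multiplies it by $e^{im\cdot s}$.

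Let $B$ be the noncommutative torus, the $C^*$-algebra generated by unitaries $u_m$, $m\in\frac12\mathbb Z^2$, with

$$u_mu_k=\lambda^{m_2k_1}u_{m+k},$$

and let $\tau$ be its canonical trace. Let $G$ act on $B$ so that $u_m$ has weight $-m$. The weight spaces are the lines $\mathbb Cu_m$, and in particular $B^G=\mathbb C$.

For an equivariant vector bundle $E$, let $\Gamma_\theta(E)=C^\infty(M,E\otimes B)^G$ be the space of invariant smooth $B$-valued sections.

**Lemma 1.** *The map $\xi\mapsto\hat\xi=\sum_m\xi_mu_m$ is a bijection from $C^\infty(M,E)$ onto $\Gamma_\theta(E)$. The terms of the series decay rapidly in every $C^r$-norm.*

Indeed, $s\mapsto s\cdot\xi$ is smooth in every $C^r$-norm, so its Fourier coefficients $\xi_m$ decay rapidly. The same applies to $\eta\in\Gamma_\theta(E)$ when $G$ acts on $M$ and $E$ alone. By invariance, the coefficient $\eta_m$ has weight $-m$ for the action on $B$. Hence $\eta_m=\xi_mu_m$ with $\xi_m$ smooth of weight $m$, and $\sum\xi_m$ is the unique preimage of $\eta$. ∎

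We set

$$\mathcal A_\theta=C^\infty(M,B)^G,\qquad A_\theta=C(M,B)^G,\qquad\mathcal H_\theta=(H\otimes B)^G ,$$

where $H\otimes B$ is the Hilbert $B$-module. Since $B^G=\mathbb C$, the space $\mathcal H_\theta=\bigoplus H_mu_m$ is a Hilbert space, and $\xi\mapsto\hat\xi$ is a unitary from $H$ onto it. We let $A_\theta$ act by pointwise left multiplication, and put

$$D_\theta=D\otimes1,\qquad\gamma_\theta=\gamma\otimes1,\qquad J_\theta=J\otimes{*}\,.$$

The action is faithful, because homogeneous spinors span every fibre of $S$. By averaging over $G$, $\mathcal A_\theta$ is dense in $A_\theta$. It is stable under holomorphic functional calculus, which is computed pointwise.

If $f$ has weight $m$ and $\xi$ has weight $k$, then

$$\hat f\,\hat\xi=\lambda^{m_2k_1}\widehat{f\xi},\qquad D_\theta\hat\xi=\widehat{D\xi},\qquad J_\theta\hat\xi=(J\xi)u_k^*=\lambda^{k_1k_2}\widehat{J\xi}.$$

Thus the unitary $\xi\mapsto\hat\xi$ carries $l(f),D,\tilde J$ to $\hat f,D_\theta,J_\theta$, and our triple is exactly (I.1). Five of the axioms can be checked at once.

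*Dimension.* The operator $D_\theta$ is unitarily equivalent to $D$.

*Reality and order one.* The signs are those of $J,D,\gamma$. The operator $b^0=J_\theta b^*J_\theta^{-1}$ is pointwise right multiplication by $b$. Writing ${\rm cl}$ for Clifford multiplication, we have $[D_\theta,a]={\rm cl}(da)$. So $a$ and $[D_\theta,a]$ are left multiplications by elements of $\Gamma_\theta({\rm End}\,S)$, and they commute with $b^0$.

*Smoothness.* The operator $|D|$ is pseudodifferential of order one, with scalar principal symbol. Hence for $T\in C^\infty(M,{\rm End}\,S)$ the norm of $\delta^j(T)$ is controlled by a $C^r$-norm of $T$. By Lemma 1, the series $\sum\delta^j(T_m)\otimes u_m$ converges in norm for each $j$. As $\delta$ is closed, every element of $\Gamma_\theta({\rm End}\,S)$ lies in every ${\rm Dom}\,\delta^j$.

*Finiteness.* Elliptic regularity and Lemma 1 give $\mathcal H_\infty=\Gamma_\theta(S)$. Using components in a local orthonormal frame, set $(\xi,\eta)=\sum_\nu\xi_\nu\eta_\nu^*\in\mathcal A_\theta$.

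By compactness, finitely many homogeneous smooth spinors $\sigma_1,\dots,\sigma_N$ span every fibre. The bundle endomorphism $R=\sum(\,\cdot\,,\sigma_i)\sigma_i$ is invariant, positive and invertible. Replacing $\sigma_i$ by $R^{-1/2}\sigma_i$, we may assume $R=1$. Since $u_m^*u_m=1$,

$$\sum_i(\xi,\hat\sigma_i)\,\hat\sigma_i=\sum_i(\xi,\sigma_i)\,\sigma_i=\xi .$$

So $\xi\mapsto((\xi,\hat\sigma_i))_i$ identifies $\mathcal H_\infty$ with a Hermitian direct summand of $\mathcal A_\theta^N$.

*Absolute continuity.* There is a constant $\kappa_n>0$ such that, for every Dixmier trace,

$${\rm Tr}_\omega\big(a|D_\theta|^{-n}\big)=\kappa_n\int_M\tau(a)\,{\rm vol},\qquad a\in\mathcal A_\theta.$$

By continuity it suffices to take $a=fu_m$. For $m=0$ this is Connes' trace theorem [9]. For $m\neq0$ both sides vanish, because the action of $s\in G$ on $H$ commutes with $D_\theta$ and conjugates $a$ to $e^{im\cdot s}a$. Since $\langle a\xi,\eta\rangle=\int_M\tau(a(\xi,\eta))\,{\rm vol}$, axiom 5 holds for the Hermitian structure $\kappa_n^{-1}(\ ,\ )$.

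## III Hochschild cycles and orientation

Consider the Hochschild chains of $C^\infty(M)$ which are finite sums of tensors $f_0\otimes\dots\otimes f_j$, with $f_i$ of weight $m_i$ and $\sum m_i=0$. They form a subcomplex. For such a tensor, $u_{m_0}\cdots u_{m_j}$ is a nonzero scalar, so we can choose

$$w_i\in\mathbb Cu_{m_i}\quad\text{with}\quad w_0w_1\cdots w_j=1 .\tag{III.1}$$

Two choices differ by scalars whose product is 1. We therefore obtain a well-defined linear map into the chains of $\mathcal A_\theta$,

$$\Phi(f_0\otimes\dots\otimes f_j)=f_0w_0\otimes\dots\otimes f_jw_j .$$

A map of this kind, written with explicit phases, appears in [8].

**Lemma 2.** *Let $b$ be the Hochschild boundary and $\pi_\theta$ the map $\pi$ of the deformed triple.*

a) $b\,\Phi=\Phi\,b$.

b) $\pi_\theta(\Phi c)=\pi(c)\otimes1$.

For a), condition (III.1) is preserved when two neighbours are multiplied together, and also when $w_j$ is moved to the front. So $\Phi$ commutes with each face of $b$. For b), the left side on an elementary tensor is $f_0[D,f_1]\cdots[D,f_j]\otimes w_0\cdots w_j$. ∎

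Finite Fourier sums are dense in $C^\infty(M)$. By compactness there are homogeneous functions $x_1,\dots,x_N$ whose differentials span every complexified cotangent space. We can then write

$${\rm vol}=\sum_I g_I\,dx_{i_1}\wedge\dots\wedge dx_{i_n}$$

with $g_I$ smooth. Averaging this identity over $G$ makes each $g_I$ homogeneous and each term of weight zero. The chain

$$c=\frac1{n!}\sum_I\sum_{\sigma\in S_n}{\rm sgn}(\sigma)\,g_I\otimes x_{i_{\sigma(1)}}\otimes\dots\otimes x_{i_{\sigma(n)}}$$

is antisymmetric, hence a cycle of the commutative algebra $C^\infty(M)$. Moreover $\pi(c)={\rm cl}({\rm vol})$, which is $\gamma$ up to a constant of modulus one. By Lemma 2, a multiple of $\Phi c$ satisfies axiom 4.

## IV Poincaré duality

Put $F=D(1+D^2)^{-1/2}$. We use the classical duality of $M$ in the following form.

**Kasparov's theorem** ([10], Theorem 4.9). *Let a compact group $G$ act isometrically on the compact spin manifold $M$ and on its spin structure. For any separable unital $G$-$C^*$-algebra $Q$, twisting $D$ by equivariant finite projective modules gives an isomorphism*

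$$K_0^G\big(C(M)\otimes Q\big)\longrightarrow KK_n^G\big(C(M),Q\big).\tag{IV.1}$$

Kasparov states this for the Clifford algebra bundle of $M$, and the spinor bundle converts it to (IV.1). The algebra $Q$ is only a spectator: the inverse map is the product with a class, supported near the diagonal of $M\times M$, which does not involve $Q$. An invariant projection $e\in M_N(C(M)\otimes Q)$ is sent to the cycle

$$\big(e(H\otimes Q)^N,\ \text{multiplication by }C(M),\ e(F\otimes1)e\big).\tag{IV.2}$$

We take $Q=B\otimes C$, where $C=C(X)$ for a compact metric space $X$ with trivial action, and show that (IV.1) is the duality map of $M_\theta$. First we need a standard continuity property.

**Lemma 3.** *Let $P$ be a $G$-$C^*$-algebra. Any $*$-homomorphism $\rho$ from the span of its homogeneous elements to a $C^*$-algebra is contractive.*

It is contractive on the $C^*$-algebra $P^G$, hence on each homogeneous $a$, since $a^*a\in P^G$. Thus $\|\rho(a)\|\le N(a)\|a\|$ in general, where $N(a)$ is the number of nonzero Fourier components of $a$. Apply this to $(a^*a)^j$, for which $N$ grows polynomially in $j$. Then take $2j$-th roots and let $j\to\infty$. ∎

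**Lemma 4.** *Passing to invariant vectors gives isomorphisms*

a) $K_0^G(C(M)\otimes B\otimes C)\cong K_0(A_\theta\otimes C)$,

b) $KK^G_n(C(M),B\otimes C)\cong KK_n(A_\theta^0,C)$.

For a), put $P=C(M)\otimes B\otimes C$. An equivariant finite projective $P$-module is a summand of $E\otimes P$, for some finite-dimensional representation $E$ of $G$ ([11], §11). If $(\epsilon_i)$ is a basis of $E$ with weights $m_i$, then $(\epsilon_i\otimes u_{m_i})$ is an *invariant* basis of $E\otimes P$. In these bases, equivariant module maps are matrices over $P^G=A_\theta\otimes C$. So the two categories of modules are equivalent.

For b), we match the modules, the operators and the representations in turn.

*Modules.* Let $\mathcal E$ be a countably generated equivariant Hilbert module over $B\otimes C$. Then $\mathcal K=\mathcal E^G$ is a Hilbert module over $(B\otimes C)^G=C$. The map $\xi\otimes b\mapsto\xi b$ from $\mathcal K\otimes B$ to $\mathcal E$ is equivariant and isometric. It is onto, because any $\zeta$ of weight $m$ equals $(\zeta u_m)u_m^*$. Thus $\mathcal E=\mathcal K\otimes B$. Conversely, $(\mathcal K\otimes B)^G=\mathcal K$ for every Hilbert $C$-module $\mathcal K$.

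*Operators.* An invariant adjointable operator on $\mathcal K\otimes B$ preserves $\mathcal K$, as does its adjoint, so it has the form $T\otimes1$. Multiplying by $1\otimes u_m$, we see that an operator of weight $m$ has the form $T\otimes u_m^*$. It is compact exactly when $T$ is.

*Representations.* The formula

$$\varphi(f)=\rho(fw)\otimes w^*\qquad(f\text{ of weight }m,\ \ w\in\mathbb Cu_m\text{ unitary})\tag{IV.3}$$

therefore matches equivariant linear maps $\varphi$, defined on finite Fourier sums in $C(M)$, with linear maps $\rho$, defined on finite Fourier sums in $A_\theta$. One preserves adjoints if and only if the other does. Moreover,

$$\varphi(f)\varphi(f')=\rho(fw)\rho(f'w')\otimes(w'w)^*,\qquad\varphi(ff')=\rho(f'w'\cdot fw)\otimes(w'w)^* .$$

So $\varphi$ is multiplicative exactly when $\rho$ is antimultiplicative. Apply Lemma 3 to $C(M)$ and to $A_\theta^0$, with $G$ acting through $M$. It shows that (IV.3) is a bijection between equivariant representations of $C(M)$ on $\mathcal E$ and representations of $A_\theta^0$ on $\mathcal K$.

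Since $G$ is compact, averaging lets us define $KK^G$ by cycles and homotopies whose operator is invariant ([11], §20), hence of the form $T\otimes1$. Gradings are invariant too. Kasparov's compactness conditions may be tested on homogeneous $f$. By (IV.3), they hold for $(\mathcal E,\varphi,T\otimes1)$ if and only if they hold for $(\mathcal K,\rho,T)$. This matches the cycles, and replacing $X$ by $X\times[0,1]$ matches the homotopies. ∎

Now follow a projection $e\in M_N(A_\theta\otimes C)$ through Lemma 4 a), the map (IV.1) and Lemma 4 b). The invariant part of (IV.2) is the module $e(\mathcal H_\theta\otimes C)^N$, with operator $e(F_\theta\otimes1)e$, where $F_\theta=D_\theta(1+D_\theta^2)^{-1/2}$. By (IV.3), the representation on it is

$$\rho(fw)\,\xi=f\,\xi\,w=(fw)^0\,\xi .$$

This is precisely the cycle which defines the product of $[e]$ with $\mu$. Hence

$$\cap\,\mu:\ K_0(A_\theta\otimes C)\longrightarrow KK_n(A_\theta^0,C)$$

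is an isomorphism. For $X=S^1$ it is the direct sum of the two maps $K_j(A_\theta)\to K^{j+n}(A_\theta^0)$, $j=0,1$. This proves axiom 6, torsion included, and completes the proof of part a) of the following theorem.

**Theorem 5.** *Let $M$ be a compact Riemannian spin manifold whose isometry group has rank at least 2, and let $\theta\in\mathbb R$.*

a) *The isospectral deformation $(l(C^\infty(M)),H,D)$, with real structure $\tilde J$, satisfies all seven axioms.*

b) *If $M$ is connected and $\theta\notin\mathbb Z$, its algebra is noncommutative.*

For b), a faithful torus action on a connected manifold has a free orbit. Extend the characters of weights $(0,1)$ and $(1,0)$ from this orbit to smooth functions $f,f'$ on $M$ of the same weights. Then $\hat f\hat f'=\lambda\hat f'\hat f\neq0$. ∎

## V The geometry of $S^4_\theta$

Describe $S^4$ by $|z_1|^2+|z_2|^2=t-t^2$. Let the torus rotate $z_1$ and $z_2$ with weights $(0,1)$ and $(1,0)$, and let $g$ be any invariant metric. Put $u=u_{(0,1)}$ and $v=u_{(1,0)}$, so that $uv=\lambda vu$. The generators of $C^\infty(S^4_\theta)=\mathcal A_\theta$ are

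$$\alpha=z_1u,\qquad\beta=z_2v,\qquad t .$$

An invariant section is determined by its restriction to the slice $z_1,z_2\ge0$. There the derivatives along the orbits become the derivations of $B$. For the round metric, this restriction gives the coordinate description of the algebra and of $D_\theta$ in Section IV of [1].

Let $e_0$ be the classical instanton idempotent, and $V$ a constant unitary matrix over $B$:

$$e_0=\begin{pmatrix}t&0&z_1&z_2\\0&t&-\bar z_2&\bar z_1\\ \bar z_1&-z_2&1-t&0\\ \bar z_2&z_1&0&1-t\end{pmatrix},\qquad V={\rm diag}(1,\ u^*v^*,\ u^*,\ v^*).$$

Since $u^*v^*u=\lambda v^*$, we find

$$e=Ve_0V^*=\begin{pmatrix}t&0&\alpha&\beta\\0&t&-\lambda\beta^*&\alpha^*\\ \alpha^*&-\bar\lambda\beta&1-t&0\\ \beta^*&\alpha&0&1-t\end{pmatrix}.\tag{V.1}$$

This is the idempotent of Connes and Landi, and $e=e^2=e^*$ is now evident.

The component ${\rm ch}_j(e)$ of the Chern character is, up to a constant, the image in the normalized Hochschild complex of

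$$c_j(e)=\frac14\sum\big(e-\tfrac12\big)_{i_0i_1}\otimes\big(e-\tfrac12\big)_{i_1i_2}\otimes\dots\otimes\big(e-\tfrac12\big)_{i_{2j}i_0}.$$

The projection $\langle\ \rangle$ onto the commutant of $M_4(\mathbb C)$ is the normalized partial trace. So the left side of (I.2) is $\pi_\theta(c_2(e))$.

We have $(e-\frac12)_{ik}=(e_0-\frac12)_{ik}V_iV_k^*$, where the $V_i$ are the diagonal entries of $V$. The product $(V_{i_0}V_{i_1}^*)(V_{i_1}V_{i_2}^*)\cdots(V_{i_{2j}}V_{i_0}^*)$ equals 1, which is condition (III.1). Therefore

$$c_j(e)=\Phi\,c_j(e_0).\tag{V.2}$$

It remains to compute $c_j(e_0)$. The functions

$$y=(2\,{\rm Re}\,z_1,\ 2\,{\rm Im}\,z_1,\ 2\,{\rm Re}\,z_2,\ 2\,{\rm Im}\,z_2,\ 2t-1)$$

identify $S^4$ with the unit sphere of $\mathbb R^5$. Write $2e_0-1=\sum y_k\Gamma_k$. Its square is $|y|^2$, so the $\Gamma_k$ are five anticommuting involutions in $M_4(\mathbb C)$. Their product is $\pm1$. A product of one or three distinct $\Gamma_k$ anticommutes with any missing one, so it is traceless. Hence

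$$c_0(e_0)=c_1(e_0)=0,\qquad c_2(e_0)=\pm\frac1{32}\sum_{\sigma\in S_5}{\rm sgn}(\sigma)\,y_{\sigma(1)}\otimes\dots\otimes y_{\sigma(5)}.$$

The last chain is antisymmetric, hence a cycle. Its differential form is $\pm\frac{4!}{32}\,\Omega=\pm\frac34\Omega$, where $\Omega$ is the volume form of the unit sphere. In dimension four ${\rm cl}({\rm vol}_g)=\pm\gamma$, and reversing the orientation changes the sign of $\gamma$. We orient $S^4$ so that $\pi(c_2(e_0))=\frac34(\Omega/{\rm vol}_g)\,\gamma$.

Combining this with (V.2), Lemma 2 and Theorem 5, we obtain:

**Theorem 6.** *Let $g$ be a torus-invariant metric on $S^4$, and let $e$ be the idempotent* (V.1).

a) *The triple $(C^\infty(S^4_\theta),\mathcal H_\theta,D_\theta)$, with real structure $J_\theta$, satisfies all seven axioms.*

b) *${\rm ch}_0(e)={\rm ch}_1(e)=0$, and ${\rm ch}_2(e)$ is a Hochschild cycle.*

c) *One has*

$$\Big\langle\big(e-\tfrac12\big)[D_\theta,e]^4\Big\rangle=\frac34\,\frac{\Omega}{{\rm vol}_g}\;\gamma_\theta .$$

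*In particular,* (I.2) *holds for the round metric normalized by ${\rm vol}_g=\frac34\Omega$, and for every invariant metric with the same volume form.*

The constant $\frac34$ only fixes the radius of the sphere. It is present already at $\theta=0$ and is suppressed in [1].

## VI Final remarks

*Tori of higher rank*

The proof of Theorem 5 a) uses only that each weight space of $B$ is spanned by a unitary. It applies unchanged to a torus of any rank and any 2-cocycle on its weight lattice.

*Related uses of equivariant $KK$-theory*

Lemma 4 is an elementary relative of Baaj–Skandalis duality [12] and of Voigt's theorem that equivariant $KK$-theory is invariant under monoidal equivalence [13]. Echterhoff, Emerson and Kim [14] extended Kasparov's theorem to obtain dualities for crossed products and twisted group algebras. We have not seen the duality map of $M_\theta$ identified with (IV.1) elsewhere.

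## REFERENCES

1. A. Connes, G. Landi, *Noncommutative manifolds, the instanton algebra and isospectral deformations*, Commun. Math. Phys. 221 (2001), 141–159.
2. A. Connes, *Gravity coupled with matter and the foundation of non-commutative geometry*, Commun. Math. Phys. 182 (1996), 155–176.
3. M. A. Rieffel, *$K$-groups of $C^*$-algebras deformed by actions of $\mathbb R^d$*, J. Funct. Anal. 116 (1993), 199–214.
4. A. Connes, M. Dubois-Violette, *Noncommutative finite-dimensional manifolds. I. Spherical manifolds and related examples*, Commun. Math. Phys. 230 (2002), 539–579.
5. J. C. Várilly, *Quantum symmetry groups of noncommutative spheres*, arXiv:math/0102065.
6. M. Yamashita, *Connes–Landi deformation of spectral triples*, arXiv:1006.4420.
7. A. Sangha, *$KK$-fibrations arising from Rieffel deformations*, arXiv:1109.5968.
8. B. Ćaćić, *A reconstruction theorem for Connes–Landi deformations of commutative spectral triples*, arXiv:1408.4429 (corrected version).
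9. A. Connes, *The action functional in non-commutative geometry*, Commun. Math. Phys. 117 (1988), 673–683.
10. G. G. Kasparov, *Equivariant $KK$-theory and the Novikov conjecture*, Invent. Math. 91 (1988), 147–201.
11. B. Blackadar, *$K$-Theory for Operator Algebras*, 2nd ed., Cambridge University Press (1998).
12. S. Baaj, G. Skandalis, *$C^*$-algèbres de Hopf et théorie de Kasparov équivariante*, $K$-Theory 2 (1989), 683–721.
13. C. Voigt, *The Baum–Connes conjecture for free orthogonal quantum groups*, Adv. Math. 227 (2011), 1873–1913.
14. S. Echterhoff, H. Emerson, H. J. Kim, *$KK$-theoretic duality for proper twisted actions*, arXiv:math/0610044.
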